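# An elementary proof of log log stability for the Calderón problem in admissible geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the stability theorems of Caro and Salo on admissible manifolds. It uses no pseudodifferential calculus and no compactness–uniqueness argument, and it quotes no theorem on ray transforms or boundary determination. It also gives a stronger estimate for the potential: the norm improves from $L^2(\mathbb R;H^{-3})$ to $L^2$, and the exponent $\lambda/4$ improves to any number below $\lambda$.

## 1. Introduction

### Setting

Let $(M_0,g_0)$ be a *simple* manifold of dimension $m=n-1\ge2$. This means that it is compact with strictly convex boundary, and each $\exp_x$ is a diffeomorphism from its maximal domain onto $M_0$. An *admissible* manifold $(M,g)$ is, up to isometry, a compact smooth $n$-dimensional submanifold with boundary
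$$M\subset\mathbb R\times M_0^{\rm int},\qquad g=c\,g',\qquad g'=ds^2+g_0,\qquad 0<c\in C^\infty(M).$$

For $q\in L^\infty(M)$, the Cauchy data set $C_q$ consists of the pairs $(u|_{\partial M},\partial_\nu u)$, where $u\in H^1(M)$ solves $(-\Delta_g+q)u=0$ and
$$\langle\partial_\nu u,\varphi\rangle=\int_M\big(\langle du,d\varphi\rangle_g+qu\varphi\big)\,dV_g,\qquad \varphi\in H^1(M).$$
All pairings are bilinear. For $q=0$, this set is the graph of the Dirichlet-to-Neumann map $\Lambda_g$. As in [CS], put
$$\operatorname{dist}(C_{q_1},C_{q_2})=\max_{j,k}\ \sup_{\substack{(f,w)\in C_{q_j}\\ \|f\|_{H^{1/2}}=1}}\ \inf_{(\tilde f,\tilde w)\in C_{q_k}}\big(\|f-\tilde f\|_{H^{1/2}}+\|w-\tilde w\|_{H^{-1/2}}\big).$$

### Known results

Uniqueness on admissible manifolds is due to Dos Santos Ferreira, Kenig, Salo and Uhlmann [DKSU]. Caro and Salo [CS, Theorem 1] considered potentials bounded by $K$ in $L^\infty\cap H^\lambda$, with $0<\lambda<1/2$. For $\varepsilon=\operatorname{dist}(C_{q_1},C_{q_2})\le e^{-CK}$, they proved
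$$\|q_1-q_2\|_{L^2(\mathbb R;H^{-3}(M_0))}\lesssim\big|\log(\varepsilon+|\log\varepsilon|^{-1})\big|^{-\lambda/4}.\tag{1}$$
Their Theorem 2 is the corresponding $L^\infty$ estimate for conformal factors, with an exponent $-\theta(n)<0$. (The minus sign is missing from the statement in the arXiv version.)

I know of no other proof in this generality. The closest results are the following.

- Caro, Dos Santos Ferreira and Ruiz [CDR] treat a Euclidean partial data problem in which $M_0$ is a spherical cap. They obtain an $L^2$ estimate with exponent $2\lambda/(3+3\lambda)$, by a pseudodifferential perturbation argument.
- Zheng, Duan and Jing [ZDJ] prove a parabolic analogue of (1).
- Daudé, Kamran and Nicoleau [DKN] obtain a single logarithm for separable potentials on cylinders.
- The recent preprints [O, CJLT] announce uniqueness for smooth coefficients on general manifolds. These statements are qualitative.

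### Results

Throughout, $0<\varepsilon\le e^{-16}$ and $L=\log|\log\varepsilon|$, so that $L>e$.

**Theorem 1.** *Let $(M,g)$ be admissible, $0<\lambda<1/2$ and $K\geq1$. Suppose that $\|q_j\|_{L^\infty(M)}+\|q_j\|_{H^\lambda(M)}\le K$ for $j=1,2$, and that $\operatorname{dist}(C_{q_1},C_{q_2})\le\varepsilon$. Then*
$$\|q_1-q_2\|_{L^2(M)}\le C\Big(\frac{\log L}{L}\Big)^{\lambda},$$
*where $C$ depends only on the geometry, $K$ and $\lambda$.*

**Theorem 2.** *Let $g_j=c_jg'$, where $c_j$ is smooth and positive and $\|c_j^{-1}\|_{L^\infty(M)}+\|c_j\|_{C^3(M)}\le K$. If $\|\Lambda_{g_1}-\Lambda_{g_2}\|_{H^{1/2}\to H^{-1/2}}\le\varepsilon$, then*
$$\|c_1-c_2\|_{L^\infty(M)}\le CL^{-1/(2n+4)},$$
*where $C$ depends only on the geometry and $K$.*

Since $0<|\log(\varepsilon+|\log\varepsilon|^{-1})|\le L$, these imply both theorems of [CS], with the threshold $e^{-16K}$.

### What is simpler

We keep the route of [DKSU] and [CS]: special solutions, a ray transform, and analytic continuation. Each step is now a short direct argument.

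| Step | In [CS] | Here |
|---|---|---|
| Special solutions | A quoted weighted resolvent estimate on the infinite cylinder, valid off a spectrum | One integration by parts and Hahn–Banach |
| Ray transform | Santaló's formula, and three quoted results: pseudodifferential ellipticity [FSU], injectivity for small attenuation [DKSU], and a compactness lemma [SU] | Stokes' formula and one kernel estimate |
| Continuation | A subharmonic comparison lemma in a half-plane | The three circles theorem |
| Boundary values of $c_j$ | The quoted stability theorem of Kang and Yun [KY] | One explicit test function |

The main point is the second row. Stokes' formula bounds a smooth function by the $H^1$ norm of its ray transform, but our function $f$ is only in $H^\lambda$. We show that if its ray transform is $O(h^5)$ in $H^{-2}$, then its mollification at scale $h$ is bounded in $H^{1+\lambda}$, uniformly in $h$. We can therefore apply Stokes' formula to the mollified function, and no operator has to be inverted.

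This argument works for complex attenuation. We thus obtain smallness on a disc rather than on an interval, which is why three circles suffice.

The individual devices have classical sources, credited where they occur. As background we use basic Sobolev space and elliptic theory, Stokes' and Hadamard's theorems, and the elementary geometry recalled next.

## 2. Notation and geometry

Constants in $\lesssim$ depend only on the geometry, $K$ and $\lambda$. We may assume that $\varepsilon$ is small in terms of these data, since otherwise both theorems follow from the a priori bounds. The symbols $\Delta$ and $dV$ refer to $g'$.

Using normal coordinates at an interior point, regard $M_0$ as a subset of $\mathbb R^m$. Write $\Sigma=\partial M_0$. Let $E$ be the projection of $M$ to $M_0$. Fix an open set $U$ with $E\subset U\Subset M_0^{\rm int}$, and $T>0$ such that
$$M\subset\Omega:=(-T,T)\times U.$$

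Let $\rho(x,y)$ be the distance in $M_0$, and let $\gamma_{y,x}$ be the unit speed geodesic from $y$ to $x$. On a simple manifold, $\exp_y^{-1}x$ is smooth in $(x,y)$ and has length $\rho(x,y)$. Also, a geodesic through an interior point meets $\Sigma$ transversally at both ends. See [PSU, Chapter 3].

Hence a point of the unit sphere bundle $\mathcal S$ over $M_0^{\rm int}$ has three descriptions, related by diffeomorphisms:
$$(x,v)\ \longleftrightarrow\ (x,y)\ \longleftrightarrow\ (y,z,\rho).\tag{2}$$
Here $y,z\in\Sigma$ are the entry and exit points of the geodesic through $(x,v)$, while $\rho=\rho(x,y)$ and $v=\nabla_x\rho$.

For $\sigma\in\mathbb C$ with $|\sigma|\le1$, and $f$ supported in $U$, define the ray transform
$$I_\sigma f(y,z)=\int_0^{\rho(y,z)}e^{\sigma t}f(\gamma_{y,z}(t))\,dt,\qquad (y,z)\in\Sigma^2.$$
This operator adds dummy variables, multiplies by a smooth compactly supported function, changes variables by (2), and integrates out a variable. These operations preserve local $H^t$ regularity for every real $t$. So, for each fixed $t$,
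$$\|I_\sigma f\|_{H^t(\Sigma^2)}\lesssim\|f\|_{H^t(\mathbb R^m)}.\tag{3}$$

## 3. From boundary data to the ray transform

Assume the hypotheses of Theorem 1. Put $\mu=c^{(n-2)/4}$ and $p_j=cq_j+\Delta\mu/\mu$. Then $(-\Delta_g+q_j)u=0$ if and only if $(-\Delta+p_j)(\mu u)=0$. Extend $p_j$ by zero outside $M$, and set
$$q=p_1-p_2=c(q_1-q_2),\qquad \hat q(\sigma)=\int_{-T}^Te^{-i\sigma s}q(s,\cdot)\,ds.$$
Extension by zero is bounded on $H^\lambda$ because $\lambda<1/2$ [LM, Chapter 1, Theorem 11.4]. Hence $\|q\|_{L^\infty}+\|q\|_{H^\lambda(\mathbb R^n)}\lesssim1$.

**Proposition 3.** *For $|\sigma|\le1$, we have $\|I_\sigma\hat q(\sigma)\|_{H^{-2}(\Sigma^2)}\lesssim|\log\varepsilon|^{-1}$.*

The proof uses Alessandrini's identity [A1], the Carleman estimate for a linear weight (compare [BU]), and the amplitudes of [DKSU].

*Proof. Step 1: Green's identity.* Let $u_j\in H^1(M)$ solve $(-\Delta_g+q_j)u_j=0$. For every solution $\tilde u$ with potential $q_2$,
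$$\int_M(q_1-q_2)u_1u_2\,dV_g=\langle\partial_\nu u_1-\partial_\nu\tilde u,u_2\rangle-\langle\partial_\nu u_2,u_1-\tilde u\rangle.$$
Taking the infimum over $\tilde u$ bounds the left side by $C\varepsilon\|u_1\|_{H^1}\|u_2\|_{H^1}$. If $u_1$ has zero trace, first add a small multiple of a solution with nonzero trace, which exists by the Fredholm alternative, and then pass to the limit.

In terms of $w_j=\mu u_j$, this says
$$\Big|\int_Mq\,w_1w_2\,dV\Big|\lesssim\varepsilon\|w_1\|_{H^1(M)}\|w_2\|_{H^1(M)}\quad\text{if }(-\Delta+p_j)w_j=0.\tag{4}$$

*Step 2: solvability.* Let $p\in\{p_1,p_2\}$, and let $\tau$ be real with $|\tau|\ge1+2T\|p\|_{L^\infty}$. Put
$$P=e^{\tau s}(-\Delta+p)e^{-\tau s}=-\Delta-\tau^2+2\tau\partial_s+p.$$
For $\varphi\in C_c^\infty(\Omega)$,
$$\operatorname{Re}\int(-\Delta-\tau^2)\varphi\;\overline{\partial_s\varphi}\,dV=\frac12\int\partial_s\big(|d\varphi|^2-\tau^2|\varphi|^2\big)\,dV=0.$$
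Thus $2|\tau|\|\partial_s\varphi\|\le\|(P-p)\varphi\|$, with norms in $L^2(\Omega)$. Since $\|\varphi\|\le2T\|\partial_s\varphi\|$, we obtain $|\tau|\|\varphi\|\le2T\|P\varphi\|$. By Hahn–Banach, for each $G\in L^2(\Omega)$ there is $\tilde r$ with
$$e^{-\tau s}(-\Delta+p)(e^{\tau s}\tilde r)=G\ \text{ in }\Omega,\qquad\|\tilde r\|\le2T|\tau|^{-1}\|G\|.\tag{5}$$

*Step 3: special solutions.* Fix $y\in\Sigma$. All bounds below are uniform in $y$. By (2), $(\rho,z)$ are coordinates on $M_0^{\rm int}$, and $\nabla\rho=\partial_\rho$. Write $dV=J\,ds\,d\rho\,dz$ and $\zeta=s+i\rho$. Since $\langle d\zeta,d\zeta\rangle=0$ and $\Delta\zeta=i\,\partial_\rho J/J$,
$$e^{-\tau\zeta}\Delta(e^{\tau\zeta}a)=\Delta a+2\tau J^{-1/2}(\partial_s+i\partial_\rho)(J^{1/2}a).$$
For $\beta\in C^\infty(\Sigma)$, the last term vanishes for both
$$a_1=J^{-1/2}e^{-i\sigma\zeta}\beta(z)\qquad\text{and}\qquad a_2=J^{-1/2}.$$

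Take $\tau_1=-\tau_2=\tau:=|\log\varepsilon|/(4T)$. Apply (5) with $\tau_j$, $p_j$ and $G=e^{i\tau_j\rho}(\Delta-p_j)a_j$. This gives solutions of $(-\Delta+p_j)w_j=0$ in $\Omega$ of the form
$$w_j=e^{\tau_j\zeta}(a_j+r_j),\qquad\|r_j\|_{L^2(\Omega)}\lesssim\tau^{-1}\|a_j\|_{H^2(\Omega)}.$$
By interior elliptic regularity,
$$\|w_j\|_{H^1(M)}\lesssim\|w_j\|_{L^2(\Omega)}\lesssim e^{T\tau}\|a_j\|_{H^2(\Omega)}.$$
Now $w_1w_2=(a_1+r_1)(a_2+r_2)$ and $q$ is bounded. So (4) yields
$$\Big|\int_\Sigma I_\sigma\hat q(\sigma)(y,z)\,\beta(z)\,dz\Big|=\Big|\int q\,a_1a_2\,dV\Big|\lesssim\big(\varepsilon e^{2T\tau}+\tau^{-1}\big)\|\beta\|_{H^2(\Sigma)}\lesssim\frac{\|\beta\|_{H^2(\Sigma)}}{|\log\varepsilon|}.$$
Let $\beta$ depend smoothly on $y$, and integrate over $y\in\Sigma$. The proposition follows by duality. ∎

## 4. Stability of the ray transform

### Smooth functions

The first lemma is an energy estimate of the type found by Mukhometov [M] in two dimensions, and by Romanov [R] and Bernstein and Gerver [BG] in higher dimensions.

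**Lemma 4.** *There is $\sigma_0\in(0,1]$, depending only on the geometry, such that*
$$\|f\|_{L^2}\lesssim\|I_\sigma f\|_{H^1(\Sigma^2)}\qquad\text{for }f\in C_c^\infty(U),\ |\sigma|\le\sigma_0.$$

*Proof.* Let $u(x,y)$ be smooth on $M_0\times\Sigma$ and vanish when $\rho(x,y)<\operatorname{dist}(U,\Sigma)$. Identify $M_0^{\rm int}\times\Sigma$ with $\mathcal S$ by (2), and write
$$\nabla_xu=Fv+b,\qquad b\perp v.$$
Let $\nabla_v$ and $\operatorname{div}_v$ denote the gradient and divergence on the unit sphere at $x$. We claim that
$$\int_{\mathcal S}\big((m-1)|F|^2-|\nabla_vF|^2\big)\,dv\,dV_{g_0}\le C\|u\|_{H^1(\Sigma^2)}^2.\tag{6}$$

It suffices to treat real $u$. Split the exterior derivative as $d=d_x+d_y$, and put
$$\omega=d(d_x\rho),\qquad\Theta=d_xu\wedge du\wedge\omega^{m-2}.$$
The form $\Theta$ is smooth on $M_0\times\Sigma$. Its restriction to $\Sigma^2$ is quadratic in the first derivatives of $u|_{\Sigma^2}$, with bounded coefficients. By Stokes' theorem,
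$$\Big|\int_{M_0\times\Sigma}d\Theta\Big|\lesssim\|u\|^2_{H^1(\Sigma^2)}.$$
A term containing $m$ differentials in $y$ vanishes, since $\dim\Sigma=m-1$. Therefore
$$d\Theta=d_xu\wedge d_yd_xu\wedge\omega^{m-2}.$$

We evaluate this at a point $(x,v)\in\mathcal S$. Choose linear coordinates that are $g_0$-orthonormal at $x$ and in which $v=e_m$. On the sphere over $x$,
$$d_x\rho=\sum v_i\,dx^i,\qquad d_xu=\sum u_i\,dx^i,\qquad u_i=Fv_i+b_i.$$
Use $v_1,\dots,v_{m-1}$ as coordinates on this sphere, and write $\partial_j=\partial/\partial v_j$. At the chosen point, $\omega=\sum_{j<m}dv_j\wedge dx^j$. Hence
$$d\Theta=(m-2)!\sum_{j<m}(u_m\partial_ju_j-u_j\partial_ju_m)\ \mathrm{vol},\qquad \mathrm{vol}=dx^m\wedge\bigwedge_{j<m}(dv_j\wedge dx^j).$$
The form $\mathrm{vol}=d_x\rho\wedge\omega^{m-1}/(m-1)!$ is defined on all of $\mathcal S$ and has density $dv\,dV_{g_0}$. We use it to orient $\mathcal S$.

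At the chosen point, for $j<m$,
$$u_m=F,\qquad u_j=b_j,\qquad\partial_ju_j=F+\partial_jb_j,\qquad\partial_ju_m=\partial_jF-b_j.$$
The last equality comes from differentiating $F=\sum u_iv_i$. So the sum in $d\Theta$ equals
$$(m-1)F^2+F\operatorname{div}_vb-b\cdot\nabla_vF+|b|^2.$$
After integration by parts on the sphere, this has the same integral as
$$(m-1)F^2-|\nabla_vF|^2+|b-\nabla_vF|^2.$$
This proves (6).

Now take
$$u(x,y)=\int_0^{\rho(x,y)}e^{\sigma t}f(\gamma_{y,x}(t))\,dt.$$
Then $u(z,y)=I_\sigma f(y,z)$ on $\Sigma^2$, and $F=e^{\sigma\rho}f(x)$. Thus $\nabla_vF=\sigma F\,\nabla_v\rho$. Since $\nabla_v\rho$ is bounded over $\overline U$, we have $|\nabla_vF|\le|F|/2$ for small $|\sigma|$. The lemma follows from (6). ∎

### Rough functions

Fix a smooth mollifier $\psi$ supported in a ball about $0$, with the ball so small that its closure added to $E$ lies in $U$. Take $\psi$ to be the convolution square of an even nonnegative bump function of integral one. Then $\psi(0)>0$ and $0\le\hat\psi\le1$.

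For $f$ supported in $E$ and $0<h\le1$, put $f_h=h^{-m}\psi(\cdot/h)*f$. Then
$$f_h\in C_c^\infty(U),\qquad\|f-f_h\|_{L^2}\lesssim h^\lambda\|f\|_{H^\lambda}.\tag{7}$$

**Lemma 5.** *If $f\in L^\infty\cap H^\lambda(\mathbb R^m)$ is supported in $E$ and $|\sigma|\le1$, then*
$$\|f_h\|_{H^{1+\lambda}}\lesssim h^{-5}\|I_\sigma f\|_{H^{-2}(\Sigma^2)}+\|f\|_{H^\lambda}.$$

Studying the kernel of a backprojection is standard; see [SU, FSU], and [KMS] for direct estimates of the remainder. We average over the *Euclidean* unit sphere, which makes the leading term an ordinary convolution.

*Proof.* Write $|\cdot|$ for the Euclidean norm, $|\cdot|_0$ for the $g_0$-norm at $x$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Take $\chi\in C_c^\infty(M_0^{\rm int})$ equal to $1$ on $U$, and set
$$Af(x)=\frac{\chi(x)}2\int_{|\theta|=1}\int f(\exp_xt\theta)\,e^{\sigma t|\theta|_0}\,dt\,d\theta.$$
The inner integral runs over the whole geodesic. It equals $|\theta|_0^{-1}e^{-\sigma\rho}I_\sigma f(y,z)$, where $(y,z,\rho)$ corresponds to $(x,\theta/|\theta|_0)$ under (2). The reasoning that gave (3) therefore gives
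$$\|Af\|_{H^{-2}(\mathbb R^m)}\lesssim\|I_\sigma f\|_{H^{-2}(\Sigma^2)}.\tag{8}$$

*The leading term.* Substitute $X=t\theta$, and then $\exp_xX=x-\eta$. We get $Af(x)=\int k(x,\eta)f(x-\eta)\,d\eta$, where
$$k(x,\eta)=\chi(x)\chi(x-\eta)\cosh(\sigma|X|_0)\,|X|^{1-m}\,|\det\partial_\eta X|,\qquad X=\exp_x^{-1}(x-\eta).$$
Use polar coordinates $\eta=r\theta$. The function $X/r$ is smooth and nonzero up to $r=0$, where it equals $-\theta$. So $r^{m-1}k$ is smooth in $(x,r,\theta)$ and equals $\chi(x)^2$ at $r=0$. It follows that
$$k(x,\eta)=\chi(x)^2k_0(\eta)+k_1(x,\eta),\qquad k_0(\eta)=\frac{\psi(\eta)}{\psi(0)}|\eta|^{1-m},$$
where $k_1$ has compact support and $|\nabla_x^i\nabla_\eta^jk_1|\le C_{ij}|\eta|^{2-m-j}$. Since $k_0*f$ is supported in $U$,
$$Af=k_0*f+Bf,\qquad Bf(x)=\int k_1(x,\eta)f(x-\eta)\,d\eta.$$

The Fourier transform of $|\eta|^{1-m}$ is a positive multiple of $|\xi|^{-1}$. Thus $\hat k_0$ is a positive multiple of $\hat\psi*|\xi|^{-1}$. As $\hat\psi\ge0$, this gives $\hat k_0(\xi)\gtrsim\langle\xi\rangle^{-1}$, and so
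$$|\hat f(\xi)|\lesssim\langle\xi\rangle\big(|\widehat{Af}(\xi)|+|\widehat{Bf}(\xi)|\big).\tag{9}$$

*The remainder.* For every $\ell$, the Fourier transform of $k_1$ in both variables satisfies
$$|\hat k_1(\xi',\xi)|\le C_\ell\langle\xi'\rangle^{-\ell}\langle\xi\rangle^{-2}.$$
To see this for $|\xi|\ge1$, split the $\eta$ integral with a smooth cutoff at $|\eta|\sim1/|\xi|$. The inner part is $O(|\xi|^{-2})$. After three integrations by parts, the outer part is at most
$$C|\xi|^{-3}\int_{|\eta|\ge1/|\xi|}|\eta|^{-1-m}\,d\eta\lesssim|\xi|^{-2}.$$
For $|\xi|\le1$, use the integrability of $k_1$. The same bounds hold for all $x$ derivatives of $k_1$, which gives the decay in $\xi'$.

We have
$$\widehat{Bf}(\xi')=(2\pi)^{-m}\int\hat k_1(\xi'-\xi,\xi)\hat f(\xi)\,d\xi$$
and $\langle\xi'\rangle\le2\langle\xi'-\xi\rangle\langle\xi\rangle$. Young's inequality therefore gives
$$\|Bf\|_{H^{2+\lambda}}\lesssim\|f\|_{H^\lambda}.\tag{10}$$

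Finally, multiply (9) by $\langle\xi\rangle^{1+\lambda}\hat\psi(h\xi)$ and take $L^2$ norms. For the first term use (8) and $\langle\xi\rangle^{4+\lambda}\hat\psi(h\xi)\lesssim h^{-5}$. For the second use (10) and $\hat\psi\le1$. ∎

**Proposition 6.** *Let $f$ be as in Lemma 5, and let $|\sigma|\le\sigma_0$ and $0<\delta\le1$. If $\|f\|_{H^\lambda}\lesssim1$ and $\|I_\sigma f\|_{H^{-2}}\lesssim\delta$, then*
$$\|f\|_{L^2}\lesssim\delta^{\kappa},\qquad\kappa=\lambda^2/20.$$

*Proof.* Take $h=\delta^{1/5}$. By Lemma 5, (3) and (7),
$$\|I_\sigma f_h\|_{H^{1+\lambda}}\lesssim1,\qquad\|I_\sigma f_h\|_{H^{-2}}\lesssim\delta+h^\lambda\lesssim h^\lambda.$$
Interpolation gives $\|I_\sigma f_h\|_{H^1}\lesssim h^{\lambda^2/(3+\lambda)}\le h^{\lambda^2/4}$. By (7) and Lemma 4,
$$\|f\|_{L^2}\le\|f-f_h\|_{L^2}+\|f_h\|_{L^2}\lesssim h^{\lambda^2/4}=\delta^\kappa.\qquad∎$$

## 5. Proof of Theorem 1

The map $\sigma\mapsto\hat q(\sigma)\in L^2(\mathbb R^m)$ is entire. Put
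$$N(r)=\max_{|\sigma|\le r}\|\hat q(\sigma)\|_{L^2},$$
so that $N(r)\lesssim e^{Tr}$. For $|\sigma|\le1$, the function $\hat q(\sigma)$ is bounded and supported in $E$, and $\|\hat q(\sigma)\|_{H^\lambda}\lesssim1$ by Cauchy–Schwarz in $s$. Propositions 3 and 6, with $\delta=|\log\varepsilon|^{-1}=e^{-L}$, give
$$N(\sigma_0)\lesssim e^{-\kappa L}.$$

Choose
$$R=\frac{\kappa}{1+eT}\,\frac L{\log L}.$$
For large $L$ we have $R>1$ and $t:=1/\log(eR/\sigma_0)\ge1/\log L$. Apply Hadamard's three circles theorem, with radii $\sigma_0<R<eR$, to the pairing of $\hat q(\sigma)$ with an arbitrary unit vector of $L^2$. This gives
$$N(R)\le N(\sigma_0)^{t}N(eR)^{1-t}\lesssim\exp\Big(-\frac{\kappa L}{\log L}+eTR\Big)=e^{-R}.$$
Plancherel's theorem in $s$, split at $|\sigma|=R$, now yields
$$\|q\|_{L^2}^2\lesssim Re^{-2R}+R^{-2\lambda}\|q\|_{H^\lambda}^2\lesssim R^{-2\lambda}.$$
Since $q=c(q_1-q_2)$, Theorem 1 follows. ∎

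## 6. Proof of Theorem 2

Put $\mu_j=c_j^{(n-2)/4}$ and $D=\mu_1^2-\mu_2^2$. In this section, lengths, normals and measures on $M$ refer to $g'$. The Dirichlet form of $g_j$ is
$$Q_j(u,\varphi)=\int_M\mu_j^2\langle du,d\varphi\rangle\,dV.$$

**Step 1: $|D|+|dD|\lesssim\varepsilon^{1/2}$ on $\partial M$.** We use a simple form of Alessandrini's method of singular solutions [A2].

Take boundary normal coordinates $x=(x',x_n)$, with $x_n\ge0$, centred at an arbitrary boundary point and Euclidean at $0$. Let $\chi$ be a cutoff in this chart that equals $1$ near $0$. These choices can be made with bounds uniform in the point.

The function $H(x)=\partial_n|x+e_n|^{2-n}$ is harmonic in the half-space. Since $n\ge3$, both $H$ and $\langle x\rangle\nabla H$ are square integrable there. For $0<h\le1$, put $H_h=h^{1-n/2}H(\cdot/h)$ and $u=\chi H_h$. By scaling,
$$\|\nabla H_h\|_{L^2}=\|\nabla H\|_{L^2},\qquad\|H_h\|_{L^2}+\big\||x|\nabla H_h\big\|_{L^2}\lesssim h.$$

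The coefficients of $Q_j$ differ from their values at $0$ by $O(|x|)$, and $|\nabla\chi|\lesssim|x|$. So, for $\varphi\in H^1_0(M)$,
$$Q_j(u,\varphi)=\mu_j(0)^2\int\nabla H_h\cdot\nabla(\chi\varphi)\,dx+O\big(h\|\varphi\|_{H^1}\big).$$
The integral vanishes because $H_h$ is harmonic.

Take $\varphi=u-u_j$, where $u_j$ is the $g_j$-harmonic function with the same trace as $u$. Then $Q_j(\varphi,\varphi)=Q_j(u,\varphi)$, so $Q_j(\varphi,\varphi)\lesssim h^2$ by Poincaré's inequality. Also,
$$\langle\Lambda_{g_j}u,u\rangle=Q_j(u,u)-Q_j(\varphi,\varphi).$$
Subtracting the cases $j=1,2$ gives
$$\Big|\int_MD\,|du|^2\,dV\Big|\lesssim\varepsilon+h^2.\tag{11}$$

As $h\to0$, the integral tends to $D(0)\|\nabla H\|_{L^2}^2$. Hence $|D|\lesssim\varepsilon$ on all of $\partial M$. Interpolation with the $C^2$ bound shows that the tangential derivatives of $D$ are $O(\varepsilon^{1/2})$.

For the normal derivative, insert
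$$D(x)=D(x',0)+x_n\partial_nD(0)+O(|x|^2)$$
into (11). By scaling, $\int x_n|du|^2\,dV\gtrsim h$ and $\int|x|^2|du|^2\,dV\lesssim h^2$. Therefore $h|\partial_nD(0)|\lesssim\varepsilon+h^2$. Taking $h=\varepsilon^{1/2}$ completes Step 1.

**Step 2: the interior.** The potentials $p_j=\Delta\mu_j/\mu_j$ are bounded in $C^1(M)$. The Cauchy data set of $-\Delta+p_j$ on $(M,g')$ is the graph of
$$f\mapsto\mu_j^{-1}\Lambda_{g_j}(\mu_j^{-1}f)+\mu_j^{-1}(\partial_\nu\mu_j)f.$$
Functions in $C^1(\partial M)$ are bounded multipliers on $H^{\pm1/2}(\partial M)$, and $\|\Lambda_{g_j}\|\lesssim1$. So Step 1 gives, for small $\varepsilon$,
$$\operatorname{dist}(C_{p_1},C_{p_2})\le C\varepsilon^{1/2}\le\varepsilon^{1/3}.$$
Theorem 1 on $(M,g')$, with $\lambda=1/3$, yields $\|p_1-p_2\|_{L^2}\lesssim L^{-1/4}$.

The function $w=\mu_2/\mu_1-1$ satisfies
$$\operatorname{div}(\mu_1^2\nabla w)=\mu_1\mu_2(p_2-p_1),\qquad\|w\|_{C^1(\partial M)}\lesssim\varepsilon^{1/2}.$$
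The energy estimate for the Dirichlet problem gives $\|w\|_{H^1(M)}\lesssim L^{-1/4}$. Since $\|w\|_{C^1(M)}\lesssim1$, we have $|w|\ge\frac12\|w\|_{L^\infty}$ on a set of volume $\gtrsim\|w\|_{L^\infty}^n$. Hence
$$\|c_1-c_2\|_{L^\infty}^{n+2}\lesssim\|w\|_{L^\infty}^{n+2}\lesssim\|w\|_{L^2}^2\lesssim L^{-1/2}.$$
This proves Theorem 2. ∎

## References

[A1] G. Alessandrini, Stable determination of conductivity by boundary measurements, *Appl. Anal.* 27 (1988), 153–172.

[A2] G. Alessandrini, Singular solutions of elliptic equations and the determination of conductivity by boundary measurements, *J. Differential Equations* 84 (1990), 252–272.

[BG] I. N. Bernstein and M. L. Gerver, A problem of integral geometry for a family of geodesics and an inverse kinematic seismics problem, *Dokl. Akad. Nauk SSSR* 243 (1978), 302–305.

[BU] A. L. Bukhgeim and G. Uhlmann, Recovering a potential from partial Cauchy data, *Comm. Partial Differential Equations* 27 (2002), 653–668.

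[CDR] P. Caro, D. Dos Santos Ferreira and A. Ruiz, Stability estimates for the Calderón problem with partial data, *J. Differential Equations* 260 (2016); arXiv:1405.1217.

[CJLT] L. Chen, Y. Jiang, H. Liu and L. Tao, Determining Schrödinger potentials on Riemannian manifolds, arXiv:2609.18711.

[CS] P. Caro and M. Salo, Stability of the Calderón problem in admissible geometries, *Inverse Probl. Imaging* 8 (2014); arXiv:1404.6652.

[DKN] T. Daudé, N. Kamran and F. Nicoleau, Stability in the anisotropic Calderón problem for Painlevé-Liouville Riemannian manifolds, arXiv:2602.13703.

[DKSU] D. Dos Santos Ferreira, C. E. Kenig, M. Salo and G. Uhlmann, Limiting Carleman weights and anisotropic inverse problems, *Invent. Math.* 178 (2009), 119–171.

[FSU] B. Frigyik, P. Stefanov and G. Uhlmann, The X-ray transform for a generic family of curves and weights, *J. Geom. Anal.* 18 (2008), 89–108.

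[KMS] P. Kirkkopelto, M. Manu and M. Salo, Regularity for the geodesic X-ray transform in nonsmooth geometry, arXiv:2606.14221.

[KY] H. Kang and K. Yun, Boundary determination of conductivities and Riemannian metrics via local Dirichlet-to-Neumann operator, *SIAM J. Math. Anal.* 34 (2002), 719–735.

[LM] J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I, Springer, 1972.

[M] R. G. Mukhometov, The reconstruction problem of a two-dimensional Riemannian metric, and integral geometry, *Dokl. Akad. Nauk SSSR* 232 (1977), 32–35.

[O] OpenAI, Smooth anisotropic uniqueness in the Calderón problem from one boundary patch, preprint, 2026, github.com/openai/math.

[PSU] G. P. Paternain, M. Salo and G. Uhlmann, *Geometric Inverse Problems, with Emphasis on Two Dimensions*, Cambridge University Press, 2023.

[R] V. G. Romanov, Integral geometry on the geodesics of an isotropic Riemannian metric, *Dokl. Akad. Nauk SSSR* 241 (1978), 290–293.

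[SU] P. Stefanov and G. Uhlmann, Stability estimates for the X-ray transform of tensor fields and boundary rigidity, *Duke Math. J.* 123 (2004), 445–467.

[ZDJ] Y. Zheng, Z. Duan and S. Jing, Double-logarithmic stability for a parabolic inverse problem on CTA manifolds, arXiv:2609.16759.
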